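\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\renewcommand{\Pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{Tight Inapproximability of the Fixation Probability of Disadvantageous Mutants in Undirected Networks}
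\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moran process describes how a mutation spreads in a network. Mutants have fitness $r$ and residents have fitness $1$. In each step a node, chosen with probability proportional to its fitness, copies its type to a random neighbor. The main parameter of the process is the \emph{fixation probability}, the probability that a single randomly placed mutant takes over the network. In 2011, D\'iaz, Goldberg, Mertzios, Richerby, Serna and Spirakis gave a fully polynomial randomized approximation scheme (FPRAS) for this probability on undirected graphs when $r\ge 1$, and left the case $r<1$ open.

We settle this case. For every fixed $r\in(0,1)$ there is $c>0$ such that it is $\NP$-hard to approximate the fixation probability of an $n$-node graph within a factor $\e^{cn}$. This holds for simple, unweighted, undirected graphs of bounded degree in which only two different degrees occur. Hence, unless $\NP=\RP$, an FPRAS exists exactly when $r\ge1$.

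The result is tight in two respects. If only one degree occurs, then the fixation probability has a closed form, and on graphs of bounded degree a factor $\e^{\Oh(n)}$ is trivial to achieve. We also show that the problem stays hard when $1-r$ is polynomially small in $n$.
\end{abstract}

\section{Introduction}\label{intro}
The Moran process \cite{Mor58}, in the form introduced by Lieberman, Hauert and Nowak \cite{LHN05}, is the standard model of evolution in a structured population. Each node of a connected graph $G$ is either a \emph{mutant}, with fitness $r>0$, or a \emph{resident}, with fitness $1$. In each step a node is chosen with probability proportional to its fitness, and it passes its type to a uniformly random neighbor. Eventually all nodes are mutants (\emph{fixation}) or none is (\emph{extinction}). We write $f_{G,r}(x)$ for the probability of fixation when $x$ is the only initial mutant. The \emph{fixation probability} $f_{G,r}$ is the average of $f_{G,r}(x)$ over the $n$ nodes.

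On every regular graph, $f_{G,r}=(1-r^{-1})/(1-r^{-n})$ for $r\neq1$ \cite{LHN05}. In general, $f_{G,r}$ is defined by a linear system with $2^n$ unknowns, so one looks for approximation algorithms. D\'iaz et al.\ \cite{DGMRSS14} showed that simulating the process gives an FPRAS\footnote{An FPRAS receives $G$ and $\varepsilon>0$, runs in time polynomial in $n$ and $1/\varepsilon$, and with probability at least $2/3$ returns $f_{G,r}$ up to a factor $1+\varepsilon$.} on undirected graphs for every $r\ge1$. For a disadvantageous mutant, that is, for $r<1$, fixation is too rare to be observed in a simulation, and they left open whether another technique gives an FPRAS. Rarity alone is no obstacle, as the formula for regular graphs shows. To our knowledge the question has remained open.

\subsection{Our Contribution}
We answer the question in the negative, unless $\NP=\RP$. Our use of cut rates parallels the analysis of asynchronous rumor spreading by Pourmiri and Mans \cite{PM20}. A rumor crosses a cut with rate $\sum(1/d_x+1/d_y)$, where the sum is over the cut edges $\{x,y\}$ and $d_x$ is the degree of $x$. They view the crossings of a changing cut as a non-homogeneous Poisson process and work with the integral of its rate. They also tune this rate through the degrees at the ends of the cut edges, which is the effect measured by their notion of diligence.

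In the Moran process the two summands act in opposite directions. In continuous time, the mutant set $A$ gains and loses a node with rates
\begin{align}\label{intuit}
\lambda^+(A)=\sum_{\substack{\{x,y\}\in E(G)\\ x\in A,\ y\notin A}}\frac{r}{d_x}
\qquad\text{and}\qquad
\lambda^-(A)=\sum_{\substack{\{x,y\}\in E(G)\\ x\in A,\ y\notin A}}\frac{1}{d_y}.
\end{align}
On a regular graph their ratio is always $r$, and the order in which nodes become mutants plays no role. With unequal degrees the order matters. Informally, holding off the residents along a moving cut has probability $\exp(-\int\lambda^-dt)$. So, where residents push back with rate $P$, the mutants have only about $1/P$ time to act, and an advance of rate $q<P$ made there costs an extra factor $q/P$. We choose the degrees so that the cheapest order corresponds to a minimum vertex cover. This leads to our main result.

\begin{theorem}\label{thm:main}
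For every $r\in(0,1)$ there are integers $d<D$ and a constant $c>0$ such that the following task is $\NP$-hard. Given a connected simple undirected $n$-node graph $G$ in which every degree is $d$ or $D$, output a number $\hat f$ with
\[
\e^{-cn}f_{G,r}\le \hat f\le \e^{cn}f_{G,r}.
\]
\end{theorem}

Together with \cite{DGMRSS14}, this gives a dichotomy.

\begin{cor}\label{cor:dich}
Suppose that $\NP\ne\RP$, and let $r>0$ be rational. Then $f_{G,r}$ has an FPRAS on connected undirected graphs if and only if $r\ge1$.
\end{cor}

Two different degrees are necessary in Theorem \ref{thm:main}, by the formula for regular graphs. The next bound shows that the exponent $cn$ has the right order as well: on graphs of bounded degree, the output $\hat f=1$ is already correct up to a factor $\e^{\Oh(n)}$.

\begin{theorem}\label{thm:trivial}
Suppose that $r\in(0,1)$ and $G$ is a connected $n$-node graph with maximum degree $\Delta$. Then $f_{G,r}\ge\big(r/(2\e^2\Delta)\big)^n$.
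\end{theorem}

The hardness also persists when the disadvantage of the mutant tends to zero.

\begin{theorem}\label{thm:weak}
There is an absolute constant $\alpha>0$ such that the following task is $\NP$-hard. Given a connected simple undirected $n$-node graph $G$ and a rational number $r$ with $1-n^{-\alpha}\le r<1$, approximate $f_{G,r}$ within a factor $\exp(n^{\alpha})$.
\end{theorem}

Both hardness results follow from one estimate. Let $\vc(\Gamma)$ be the size of a minimum vertex cover of a graph $\Gamma$. An integer $d$ is called \emph{admissible} for $r$ and $L$ if it satisfies Condition (\ref{admissible}) below. Every $d$ that is large enough in terms of $r$ and $L$ is admissible.

\begin{theorem}\label{thm:encode}
Suppose that $r\in(0,1)$, $L\ge2$ is an integer, and $d$ is admissible. Let $\Gamma$ be a connected cubic graph with $p$ vertices. In time polynomial in $p$, $L$ and $d$, one can build a connected simple graph $G=G(\Gamma,L,d)$ with degrees $d$ and $D=L^6d$ and with $n\le5p(D+1)$ nodes, such that
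\[
\frac{\e^{-Cp}}{n}\ \le\ \frac{f_{G,r}}{r^n\,L^{3p/2-\vc(\Gamma)}}\ \le\ 3L^{800}\,\e^{Cp},
\qquad\text{where}\quad C=130+10\log\frac1{r(1-r)}.
\]
\end{theorem}

The constant $C$ does not depend on $L$, so for large $L$ the term $\vc(\Gamma)\log L$ dominates the error in $\log f_{G,r}$. The degrees that we obtain are very large constants depending on $r$, and we have not tried to reduce them.

\subsection{Related works}
The closest work is that of D\'iaz et al.\ \cite{DGMRSS14}. They proved that the process on an undirected graph ends after polynomially many steps in expectation. Simulation therefore estimates $f_{G,r}$ up to a small additive error for every $r$, and this is an FPRAS for $r\ge1$ because then $f_{G,r}\ge1/n$. Faster schemes for $r>1$ were found by Chatterjee, Ibsen-Jensen and Nowak \cite{CIN17} and by Goldberg, Lapinskas and Richerby \cite{GLR20}. The latter paper also shows that, for $r<1$, the fixation probability is superpolynomially small on \emph{all} large undirected graphs. This rules out plain simulation, but not other algorithms.

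Approximation schemes have since been obtained for balanced directed graphs \cite{BNT23}, for a mixed update rule on several graph classes \cite{BHMN25}, and for processes with many types \cite{GRS23}. They treat $r\ge1$, or the type of maximum fitness. Theorem \ref{thm:main} shows that this restriction is needed already for two types on undirected graphs. Ibsen-Jensen, Chatterjee and Nowak \cite{ICN15} proved hardness results for richer models, in which the reproduction of a node depends on the types around it. Here the fitnesses are constant.

Besides cut rates, which also appear in \cite{PM20}, we use three known ideas. The first is the graphical representation of particle systems \cite{Har78}. The second is the gambler's ruin martingale $r^{-|A|}$, which underlies the formula for regular graphs; weighted versions appear in \cite{Gia16,GLR20}. The third is that weakly coupled subpopulations change type as units, which goes back at least to Slatkin \cite{Sla81}. We cannot simply pass to that limit. Our subpopulations have constant size, so a constant fraction of them may behave otherwise, and the event that we estimate is exponentially rare. We handle this with a supermartingale that charges for each such deviation.

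\paragraph{Outline.} Section \ref{sec:not} collects the tools, and Section \ref{sec:constr} describes the graph $G(\Gamma,L,d)$. The upper bound of Theorem \ref{thm:encode} is proved in Section \ref{sec:upper}. The lower bound and Theorem \ref{thm:trivial} are proved in Section \ref{sec:lower}. Section \ref{sec:hard} derives the hardness results.

\section{Notations and Preliminaries}\label{sec:not}
All graphs are simple and undirected and have at least two nodes. Logarithms are natural, and $s^+=\max\{s,0\}$. We work with the following continuous-time version of the process.

\begin{definition}[The Moran Process in Continuous Time]
Every ordered pair $(x,y)$ of adjacent nodes carries two Poisson processes, and all of these processes are independent.
\begin{itemize}
\item \emph{Mutant arrows} from $x$ to $y$ occur with rate $r/d_x$. If $x$ is a mutant, such an arrow makes $y$ a mutant. Otherwise it does nothing.
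\item \emph{Resident arrows} from $x$ to $y$ occur with rate $1/d_x$. If $x$ is a resident, such an arrow makes $y$ a resident. Otherwise it does nothing.
\end{itemize}
The \emph{internal process} of a set $B$ of nodes is the process on $B$ that uses only the arrows with both ends in $B$.
\end{definition}

The sequence of distinct states has the same law as in discrete time, so the fixation probabilities agree. Each arrow acts on the mutant set by a map that preserves inclusion. A set of nodes is \emph{empty} if it contains no mutant, and \emph{occupied} otherwise. An occupied set is \emph{full} if it contains only mutants, and \emph{mixed} otherwise.

We use two standard facts. For a Markov jump process, the \emph{drift} of a function in a given state is the sum, over all possible jumps, of the rate of the jump times the change of the function.

\begin{lem}\label{lem:standard}
\begin{enumerate}
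\item[(i)] Suppose that finitely many independent Poisson processes are each observed during a deterministic bounded time interval. Let $\lambda(t)$ be the total rate of those observed at time $t$. Then the observed points form a non-homogeneous Poisson process with rate $\lambda(t)$, and no point is observed with probability $\exp(-\int_0^\infty\lambda(t)dt)$.
\item[(ii)] Suppose that a Markov jump process has bounded total jump rate, and let $M_t$ be a nonnegative function of its state whose drift is never positive. Then $\Ex{M_T}\le M_0$ for every almost surely finite stopping time $T$.
\end{enumerate}
\end{lem}

Our reduction starts from a known consequence of the PCP theorem.

\begin{theorem}[\cite{ALMSS98,AK00,CC06}]\label{thm:vc}
There is an absolute constant $\delta>0$ such that the following task is $\NP$-hard. Given a cubic graph $\Gamma$ with $p$ vertices, output a number that differs from $\vc(\Gamma)$ by at most $\delta p$.
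\end{theorem}

We may assume that $\Gamma$ is connected and that $p$ exceeds any given constant. Indeed, both $\vc$ and $p$ are additive over components, and components of bounded size can be solved exactly.

\section{A Network That Encodes Vertex Cover}\label{sec:constr}
In this section we construct the graph of Theorem \ref{thm:encode}. Given $r$, $L$ and $d$, define
\[
D=L^6d,\qquad \omega=\frac2d,\qquad Q=7L^{11}\omega,\qquad \sigma=\frac{8(1+\log(D+1))}{(1-r)^2},
\]
\[
\eta=\frac{1-r}{7000},\qquad \Theta=L^{800},\qquad \gamma=\frac{\eta}{8\sigma\Theta L^6}.
\]
We call $d$ \emph{admissible} if
\begin{align}\label{admissible}
\Big(\frac4r+1+3\Theta\Big)Q\le\gamma
\qquad\text{and}\qquad
\eta\, r^{-d}\ge2\Theta L^6.
\end{align}
For fixed $r$ and $L$ we have $Q=\Oh(1/d)$ and $\gamma=\Omega(1/\log d)$, so all large $d$ are admissible. Condition (\ref{admissible}) implies
\begin{align}\label{conseq}
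Q\sigma\le1/5,\qquad d\ge14L^{11},\qquad L^6r^d\le1 .
\end{align}

\subsubsection*{\underline{The Network $G(\Gamma,L,d)$}}
Let $\Gamma=(U,F)$ be a connected cubic graph with $|U|=p$ and $|F|=3p/2$. For every edge $e\in F$, fix one of its endpoints and call it $a(e)$. The construction has two steps.
\begin{enumerate}
\item We define a weighted graph, the \emph{skeleton}. Its vertices are called \emph{blocks} and its edges are called \emph{links}. There are blocks $H_v,S_v$ for every $v\in U$ and blocks $R_e,T_e$ for every $e\in F$, so there are $k=5p$ blocks in total. The links $ij$ and their weights $w_{ij}$ are listed in Table \ref{tab}. We set $d_i=D$ for the blocks $R_e$, and $d_i=d$ for all other blocks.
\item We replace each block $i$ by a complete graph on $n_i=d_i+1$ nodes. From it we delete a matching of $\sum_jw_{ij}$ edges, and we call the ends of the deleted edges \emph{ports}. For each link $ij$ we add $2w_{ij}$ edges between the ports of $i$ and the ports of $j$, using every port exactly once.
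\end{enumerate}
Let $q_{ij}=2w_{ij}/d_i$. Resident arrows from block $i$ to block $j$ have total rate $q_{ij}$, and mutant arrows from $i$ to $j$ have total rate $rq_{ij}$.

\begin{table}[ht]
\centering
\begin{tabular}{lll|ccc}
$i$ & $j$ & present for & $w_{ij}$ & $q_{ij}/\omega$ & $q_{ji}/\omega$\\ \hline
$H_u$ & $H_v$ & $uv\in F$ & $L^5$ & $L^5$ & $L^5$\\
$H_{a(e)}$ & $R_e$ & $e\in F$ & $L^{11}$ & $L^{11}$ & $L^5$\\
$R_e$ & $T_e$ & $e\in F$ & $L^5$ & $L^{-1}$ & $L^5$\\
$H_v$ & $S_v$ & $v\in U$ & $L^4$ & $L^4$ & $L^4$\\
$S_v$ & $T_e$ & $v\in e\in F$ & $1$ & $1$ & $1$
\end{tabular}
\caption{\small The links of the skeleton and their rates in both directions.}\label{tab}
\end{table}

\begin{obs}\label{obs:basic}
The graph $G=G(\Gamma,L,d)$ is well defined, simple and connected. Every node of block $i$ has degree $d_i$, and $n\le5p(D+1)$. For every block $i$ we have $\sum_jq_{ij}\le Q$ and $\sum_jq_{ji}\le Q$, and at most $50$ blocks lie within distance $2$ of $i$ in the skeleton.
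\end{obs}
\begin{proof}
The skeleton is connected and has maximum degree at most $7$, and all weights are at most $L^{11}$. This gives the last sentence. By (\ref{conseq}), it also shows that the matchings exist. Each port loses one edge and gains one edge, and a complete graph on at least three nodes stays connected when a matching is deleted.
\end{proof}

Informally, the construction works as follows. The mutants advance through the blocks $H_v$ and $R_e$. Once they reach $R_e$, the residents of $T_e$ push back with rate $L^5\omega$, so $T_e$ must be taken quickly. The direct route from $R_e$ is very slow, and it is no more expensive to go through $S_v$ for an endpoint $v$ of $e$. Taking $S_v$ this early costs a factor $L^4/L^5=1/L$, whereas taking it after its three neighbors $T_e$ costs no power of $L$. The blocks $S_v$ that are taken early form a vertex cover.

The next lemma describes a single block. Its proof is in Appendix \ref{app}.

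\begin{lem}\label{lem:block}
For every block $i$ there is a function $g_i:\{0,\ldots,n_i\}\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $g_i(0)=0$, $g_i(1)\le2$, $g_i(a)\ge1$ for $a\ge1$, and $g_i(n_i)\ge r^{1-n_i}$.
\item[(ii)] $g_i(a\pm1)\le4g_i(a)/r$ for $0<a<n_i$, and $g_i(n_i-1)\le\frac{1+r}2\,g_i(n_i)$.
\item[(iii)] If the block is mixed and contains $a$ mutants, then the drift of $g_i(a)$ in its internal process is at most $-g_i(a)/(2\sigma)$.
\end{enumerate}
Moreover, the internal process of the block, started from any single mutant, is full at time $4\sigma$ with probability at least $(1-r)r^{n_i}/2$.
\end{lem}

\section{An Upper Bound for the Fixation Probability}\label{sec:upper}
In this section we prove the upper bound of Theorem \ref{thm:encode}. We start the process from an arbitrary single mutant $x$. We build a supermartingale that is at most $3$ initially and is large whenever fixation occurs.

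A \emph{seeding of $j$ by $i$} is a jump in which an arrow from block $i$ creates a mutant in the empty block $j$. In any state, define the \emph{pressure} and the \emph{pressure near $j$} by
\begin{align*}
\Pi&=\sum\{q_{ml}: lm\text{ is a link, $l$ is occupied, $m$ is empty}\},\\
P_j&=\max\{q_{ml}: lm\text{ is a link, $l$ is occupied, $m$ is empty, }\operatorname{dist}(m,j)\le2\},
\end{align*}
where the distance is taken in the skeleton and $\max\emptyset=0$. If no block is mixed, then $\Pi$ is the rate $\lambda^-$ of Equation (\ref{intuit}). Observation \ref{obs:basic} gives
\begin{align}\label{local}
\sum_jP_j\le50\,\Pi .
\end{align}

A block becomes \emph{marked} when it becomes full, and it stays marked until it next becomes empty. Initially no block is marked. Let $\kappa_i=\eta d/d_i$ and $\kappa_i^*=\kappa_i-(\Theta-1)/g_i(n_i)$. By Lemma \ref{lem:block}(i) and (\ref{admissible}) we have $\kappa_ig_i(n_i)\ge2\Theta$, and hence
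\begin{align}\label{kappa}
\kappa_i/2\le\kappa_i^*\le\kappa_i\le1\qquad\text{and}\qquad\kappa_i^*g_i(n_i)\ge\Theta .
\end{align}
If block $i$ contains $a$ mutants at time $t$, let
\[
\phi_i(t)=\begin{cases}1+\kappa_i\,g_i(a)&\text{if $i$ is not marked,}\\ \Theta+\kappa_i^*\,g_i(a)&\text{if $i$ is marked.}\end{cases}
\]
The two expressions agree for $a=n_i$. Finally, three kinds of jumps earn a \emph{reward}.
\begin{enumerate}
\item[(R1)] A jump that makes a marked block empty earns $\Theta$.
\item[(R2)] A seeding by a mixed block earns $\Theta$.
\item[(R3)] A seeding of $j$ by a full block $i$ earns $\max\{1,\eta P_j/q_{ij}\}$, where $P_j$ is evaluated just before the jump.
\end{enumerate}
Let $W_t$ be the product of the rewards earned up to time $t$, and define
\[
M_t=W_t\prod_i\phi_i(t).
\]
The mutant set, the marks and $W_t$ together form a Markov jump process with bounded total rate.

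\begin{lem}\label{lem:key}
The drift of $M_t$ is never positive.
\end{lem}
\begin{proof}
We bound the drift divided by $M_t$. This is the sum, over all jumps, of the rate times (ratio $-\,1$), where the \emph{ratio} is the factor by which the jump multiplies $M_t$.

Changes of marks can be ignored when computing ratios. When a block becomes marked, the two expressions for $\phi_i$ agree. When it loses its mark, the expression for a marked block equals $\Theta$, the new value of $\phi_i$ is $1$, and reward (R1) restores the factor $\Theta$.

Let $b$ be the number of mixed blocks. There are five kinds of jumps.

\emph{Jumps caused by arrows inside a block.} The block $i$ must be mixed. If it has $a$ mutants, then $\phi_i\le2\Theta g_i(a)$. By Lemma \ref{lem:block}(iii) and (\ref{kappa}), its contribution is at most
\[
-\frac{(\kappa_i/2)\,g_i(a)/(2\sigma)}{2\Theta g_i(a)}=-\frac{\kappa_i}{8\sigma\Theta}\le-\gamma .
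\]
In total these jumps contribute at most $-\gamma b$.

\emph{Jumps caused by arrows from another block into a mixed block.} Their total rate is at most $Qb$, and by Lemma \ref{lem:block}(ii) each ratio is at most $4/r$. They contribute at most $4Qb/r$.

\emph{Jumps in a full block $l$.} Such a block is marked. By Lemma \ref{lem:block}(ii) and (\ref{kappa}), the ratio is at most
\[
1-\frac{1-r}2\cdot\frac{\kappa_l^*g_l(n_l)}{\Theta+\kappa_l^*g_l(n_l)}\le1-\frac{1-r}4 .
\]
Every empty block $m$ linked to $l$ causes such jumps with rate $q_{ml}$. The terms of $\Pi$ in which $l$ is mixed sum to at most $Qb$, so the total rate of these jumps is at least $\Pi-Qb$. They contribute at most $-\frac{1-r}4\Pi+Qb$.

\emph{Seedings by a mixed block.} Their total rate is at most $Qb$. An empty block $j$ is not marked, so the ratio is $\Theta(1+\kappa_jg_j(1))\le3\Theta$. They contribute at most $3\Theta Qb$.

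\emph{Seedings of $j$ by a full block $i$.} The rate is $rq_{ij}\le q_{ij}$, and the ratio is at most
\[
(1+2\kappa_j)\Big(1+\frac{\eta P_j}{q_{ij}}\Big)\le1+2\kappa_j+\frac{3\eta P_j}{q_{ij}} .
\]
Since $i$ is occupied and $j$ is empty, we have $P_j\ge q_{ji}$. Therefore $\kappa_jq_{ij}=\eta(d/d_i)q_{ji}\le\eta P_j$, and the pair $(i,j)$ contributes at most $5\eta P_j$. Each $j$ has at most $7$ neighbors, so by (\ref{local}) these jumps contribute at most $1750\eta\Pi=\frac{1-r}4\Pi$.

The terms in $\Pi$ cancel. What remains is $\big(-\gamma+(4/r+1+3\Theta)Q\big)b$, which is at most $0$ by (\ref{admissible}).
\end{proof}

We now show that every way of reaching fixation earns large rewards.

\begin{lem}\label{lem:reward}
Suppose that fixation occurs at time $T$. Then $W_T\ge\Theta^{-1}\eta^kL^{5|F|+\vc(\Gamma)}$.
\end{lem}
\begin{proof}
Call a block \emph{faulty} if it contains $x$, or becomes empty after having been full, or seeds another block while it is mixed. All other blocks are \emph{sound}. Let $z\ge1$ be the number of faulty blocks. Each faulty block other than the initial one has its own reward of kind (R1) or (R2), so these rewards multiply to at least $\Theta^{z-1}$.

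A sound block is initially empty, and hence it is seeded at some time. The block that seeds it first is its \emph{parent}. When a sound block seeds another block, it is full, and it stays occupied from then on.

Delete from $\Gamma$ every vertex $v$ for which some faulty block lies within distance $2$ of $S_v$. Let $\Gamma'=(U',F')$ be the remaining induced subgraph. At most $50z$ vertices are deleted. Each deletion removes at most three edges and lowers $\vc$ by at most one, so
\begin{align}\label{deleted}
5|F'|+\vc(\Gamma')\ge5|F|+\vc(\Gamma)-800z .
\end{align}
We consider the first seedings of the blocks $S_v$ for $v\in U'$ and $T_e$ for $e\in F'$. These blocks and their parents are sound, so the rewards are of kind (R3).

To bound $P_j$ we use the following fact. Suppose that a path of the skeleton lies within distance $2$ of $j$, starts at an occupied block, and ends at an empty block. Then somewhere on it an empty block follows an occupied one. Hence $P_j$ is at least the smallest rate $q$ along the path \emph{in the backward direction}. For $v\in e$, let
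\[
\pi(v,e)=(H_v,H_{a(e)},R_e,T_e),
\]
where here and below a repeated block is listed once. This path lies within distance $2$ of both $S_v$ and $T_e$. By Table \ref{tab}, all its backward rates equal $L^5\omega$.

Call $v\in U'$ \emph{direct} if the parent of $S_v$ is $H_v$, and \emph{indirect} otherwise. Call a direct vertex $v$ \emph{used} if $S_v$ is the parent of $T_e$ for some $e\in F'$.

\medskip\noindent\underline{The blocks $S_v$.}
\begin{itemize}
\item Let $v$ be used, say for the edge $e$. Just before the first seeding of $S_v$, the block $H_v$ is full and $T_e$ is still empty. The path $\pi(v,e)$ gives $P_{S_v}\ge L^5\omega$. The reward is at least $\eta L^5/L^4=\eta L$.
\item Let $v$ be indirect, and let $T_e$ be the parent of $S_v$, where $e=uv\in F$. The block $T_e$ is sound and was first seeded while $S_v$ was empty, so its parent is $S_u$ or $R_e$. That parent is within distance $2$ of $S_v$. It is therefore sound, and it is still occupied when $S_v$ is first seeded. One of the paths $(S_u,H_u,H_v,S_v)$ and $(R_e,H_{a(e)},H_v,S_v)$ gives $P_{S_v}\ge L^4\omega$. The rate from $T_e$ to $S_v$ is $\omega$, so the reward is at least $\eta L^4$.
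\end{itemize}

\noindent\underline{The blocks $T_e$.}
\begin{itemize}
\item If the parent is $R_e$, then the path $(R_e,T_e)$ gives $P_{T_e}\ge L^5\omega$. The rate from $R_e$ to $T_e$ is $L^{-1}\omega$, so the reward is at least $\eta L^6$.
\item If the parent is $S_v$ and $v$ is direct, then $H_v$ has been occupied ever since it seeded $S_v$. The path $\pi(v,e)$ shows that the reward is at least $\eta L^5$.
\item If the parent is $S_v$ and $v$ is indirect, then we use the path consisting of $S_v$ followed by $\pi(v,e)$. It shows that the reward is at least $\eta L^4$.
\end{itemize}

Let $s_1$ be the number of used vertices, $s_2$ the number of indirect vertices, and $s_3$ the number of edges $e\in F'$ for which $R_e$ is the parent of $T_e$. Since $\Gamma$ is cubic, the last case above occurs at most $3s_2$ times. The exponents of $L$ in these rewards therefore sum to at least
\[
s_1+4s_2+5|F'|+s_3-3s_2=5|F'|+s_1+s_2+s_3 .
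\]
The used vertices, the indirect vertices, and one endpoint of each of the $s_3$ edges together cover $F'$. Thus $s_1+s_2+s_3\ge\vc(\Gamma')$.

We have counted at most $k$ seedings, and all other rewards are at least $1$. Using (\ref{deleted}) and $\Theta=L^{800}$, we obtain
\[
W_T\ge\Theta^{z-1}\eta^kL^{5|F'|+\vc(\Gamma')}\ge\Theta^{-1}\eta^kL^{5|F|+\vc(\Gamma)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:encode}, upper bound]
Let $T$ be the time of fixation or extinction, which is almost surely finite. We have $M_0\le3$. Exactly $|F|$ blocks have $\kappa_i=\eta L^{-6}$, and the others have $\kappa_i=\eta$. So at fixation,
\[
\prod_i\phi_i(T)\ge\prod_i\kappa_ig_i(n_i)\ge\eta^kL^{-6|F|}r^{k-n}.
\]
By Lemma \ref{lem:reward}, fixation then implies $M_T\ge\Theta^{-1}(r\eta^2)^k\,r^{-n}L^{\vc(\Gamma)-|F|}$. Lemmas \ref{lem:standard}(ii) and \ref{lem:key} give $\Ex{M_T}\le3$, and hence
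\[
f_{G,r}(x)\le3\Theta\,(r\eta^2)^{-k}\,r^nL^{|F|-\vc(\Gamma)} .
\]
Since $k=5p$ and $2\log7000<18$, we have $(r\eta^2)^{-k}\le\e^{Cp}$. Averaging over $x$ gives the bound.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
In this section we prove the lower bound of Theorem \ref{thm:encode}, and then Theorem \ref{thm:trivial}. In both proofs we prescribe when each part of the graph is taken, and we pay for the integrated rate of the residents across the resulting moving cut.

\begin{definition}[Schedule]
Let the nodes of a graph be partitioned into \emph{parts}, and let the initial mutant $x$ lie in part $o$. A \emph{schedule} assigns to every part $j$ a window $I_j=[\alpha_j,\beta_j]$, with $0\le\alpha_j<\beta_j$ and $\alpha_o=0$. It also assigns to every part $j\ne o$ a \emph{predecessor} $j^-$ with $\beta_{j^-}\le\alpha_j$.

Let $\Ev_o$ be the event that the internal process of $o$, started from $\{x\}$ at time $0$, is full at time $\beta_o$. For $j\ne o$, let $\Ev_j$ be the event that there is a mutant arrow from part $j^-$ to a node $y$ of part $j$, at a time $t\in I_j$, such that the internal process of $j$ started from $\{y\}$ at time $t$ is full at time $\beta_j$.
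\end{definition}

As for blocks, $q_{ji}$ denotes the total rate of resident arrows from part $j$ to part $i$.

\begin{lem}\label{lem:schedule}
For every schedule,
\[
f_{G,r}(x)\ge\e^{-\Lambda}\prod_j\Pr{\Ev_j},\qquad\text{where}\quad\Lambda=\sum_{i\ne j}q_{ji}(\beta_j-\alpha_i)^+ .
\]
\end{lem}
\begin{proof}
Let $\mathcal Z$ be the event that, for all $i\ne j$, no resident arrow goes from $j$ to $i$ at a time $t$ with $\alpha_i\le t\le\beta_j$. The arrows in question form a non-homogeneous Poisson process with rate
\[
\lambda(t)=\sum_{i\ne j}q_{ji}\,\mathbf 1[\alpha_i\le t\le\beta_j].
\]
By Lemma \ref{lem:standard}(i), $\Pr{\mathcal Z}=\e^{-\Lambda}$. The events $\mathcal Z$ and $\Ev_j$ depend on disjoint families of arrows, so they are independent. It remains to show that together they imply fixation.

Call a resident arrow \emph{harmful} if it enters a part $i$ from another part, at a time $t\ge\alpha_i$, and its tail is a resident at that moment. Let $t^*$ be the time of the first harmful arrow, with $t^*=\infty$ if there is none. We claim that every part $j$ with $\beta_j<t^*$ is full throughout $[\beta_j,t^*)$.

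We use induction in increasing order of $\beta_j$. For $j\ne o$, let $y$ and $t$ be given by $\Ev_j$. The predecessor is full at time $t$, so the arrow makes $y$ a mutant. For $j=o$, let $y=x$ and $t=0$. During $[t,t^*)$, arrows from other parts can only add mutants to $j$, and the arrows inside $j$ preserve inclusion. So the mutant set in $j$ contains that of the internal process started from $\{y\}$ at time $t$. The latter is full from time $\beta_j$ on, which proves the claim.

If $t^*$ is finite, the harmful arrow goes from some part $j$ to some part $i$ with $\alpha_i\le t^*$. The event $\mathcal Z$ gives $\beta_j<t^*$, so $j$ is full just before $t^*$. This contradicts the tail being a resident. Hence $t^*=\infty$, and all parts are eventually full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:encode}, lower bound]
The parts are the blocks. Fix a minimum vertex cover $X$ of $\Gamma$ and a vertex $v_0\in U$, and let $h(v)$ be the distance from $v_0$ to $v$ in $\Gamma$. For every edge $e$, choose an endpoint $b(e)\in X$. Let $o=H_{v_0}$, let $x$ be any node of $o$, and put $\tau=1/(L^5\omega)$. We use the following schedule.
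\begin{center}
\begin{tabular}{l|l|c|l|c}
block $j$ & $\alpha_j/\tau$ & $|I_j|/\tau$ & predecessor $j^-$ & $q_{j^-j}|I_j|$\\ \hline
$H_v$ & $h(v)$ & $1$ & a neighbor $H_u$ with $h(u)=h(v)-1$ & $1$\\
$R_e$ & $h(a(e))+1$ & $1$ & $H_{a(e)}$ & $L^6$\\
$S_v$, $v\in X$ & $h(v)+1$ & $1$ & $H_v$ & $L^{-1}$\\
$S_v$, $v\notin X$ & $h(v)+1$ & $L$ & $H_v$ & $1$\\
$T_e$ & $h(b(e))+2$ & $1$ & $S_{b(e)}$ & $L^{-5}$
\end{tabular}
\end{center}
The block $o$ has no predecessor. Every other window starts when the window of the predecessor ends.

We first bound $\Lambda$. If $j=H_{a(e)}$ and $i=R_e$, then $\beta_j=\alpha_i$ and the term vanishes. For every other ordered pair of linked blocks, Table \ref{tab} gives $q_{ji}|I_j|\le1$. The starting times of linked blocks differ by at most $2\tau$, so $\beta_j-\alpha_i\le|I_j|+2\tau\le3|I_j|$. There are at most $7k$ ordered pairs of linked blocks, and hence $\Lambda\le21k$.

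Next we bound $\Pr{\Ev_j}$. Let $\theta_j=(1-r)r^{n_j}/2$. By (\ref{conseq}), every window has length at least $\tau\ge1/Q\ge5\sigma$. So Lemma \ref{lem:block} gives $\Pr{\Ev_o}\ge\theta_o$.

Let $j\ne o$ and $q=q_{j^-j}$. The window $I_j$ contains at least $|I_j|/(10\sigma)$ disjoint intervals of length $5\sigma$. Call such an interval \emph{successful} if a mutant arrow from $j^-$ to $j$ occurs in its first $\sigma$ time units, and the internal process started at the head of the first such arrow is full $4\sigma$ time units later. Since $q\sigma\le1$, Lemma \ref{lem:block} shows that this has probability at least $(1-\e^{-rq\sigma})\theta_j\ge rq\sigma\theta_j/2$. Different intervals are independent, and one successful interval implies $\Ev_j$. Therefore
\[
\Pr{\Ev_j}\ge1-\exp\Big(-\frac{rq|I_j|\theta_j}{20}\Big)\ge\frac{rq|I_j|\theta_j}{40}=\frac{r(1-r)}{80}\cdot q|I_j|\cdot r^{n_j},
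\]
where the second inequality uses $q|I_j|\theta_j\le L^6r^d\le1$.

The product of the numbers $q_{j^-j}|I_j|$ over all $j\neq o$ is $L^{6|F|-|X|-5|F|}=L^{|F|-\vc(\Gamma)}$. Lemma \ref{lem:schedule} now gives
\[
f_{G,r}(x)\ge\Big(\frac{r(1-r)}{80\,\e^{21}}\Big)^{k}r^nL^{|F|-\vc(\Gamma)}\ge\e^{-Cp}\,r^nL^{|F|-\vc(\Gamma)},
\]
because $k=5p$ and $21+\log80<26$. Finally, $f_{G,r}\ge f_{G,r}(x)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Let $x$ be any node, and let the parts be the single nodes. Give node $y$ the window $[h(y),h(y)+1]$, where $h(y)$ is its distance from $x$, and let its predecessor be a neighbor closer to $x$. The event $\Ev_x$ is certain. For $y\ne x$ we have $\Pr{\Ev_y}\ge1-\e^{-r/\Delta}\ge r/(2\Delta)$. The resident arrows leaving a node have total rate $1$, and $\beta_y-\alpha_z\le2$ for adjacent nodes $y$ and $z$. So $\Lambda\le2n$, and Lemma \ref{lem:schedule} gives the bound for every $x$.
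\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
In this section we derive the hardness results from Theorems \ref{thm:encode} and \ref{thm:vc}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $L\ge\max\{2,\exp((C+3)/\delta)\}$ and an admissible $d$. Let $D=L^6d$ and $c=1/(5(D+1))$. These constants depend only on $r$.

Given a connected cubic graph $\Gamma$ with $p$ vertices, build $G=G(\Gamma,L,d)$. Then $cn\le p$. We may assume that $p$ is so large that $n\le\e^p$ and $3L^{800}\le\e^p$. Suppose that $\hat f$ is within a factor $\e^{p}$ of $f_{G,r}$, which holds in particular if it is within a factor $\e^{cn}$. Theorem \ref{thm:encode} gives
\begin{align}\label{recover}
\left|\frac{3p}2+\frac{n\log r-\log\hat f}{\log L}-\vc(\Gamma)\right|\le\frac{(C+2)p}{\log L}.
\end{align}
The sum of the first two terms can be computed in polynomial time with an error of at most $p/\log L$. Since $n=\Oh(p)$, fixed rational approximations of $\log r$ and $\log L$ are enough for this. We thus obtain $\vc(\Gamma)$ up to an error of $(C+3)p/\log L\le\delta p$, and Theorem \ref{thm:vc} applies.
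\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
For $r\ge1$, an FPRAS is given in \cite{DGMRSS14}. For $r<1$, an FPRAS solves the task of Theorem \ref{thm:main} in randomized polynomial time, and its error probability can be made exponentially small by taking medians. This gives $\NP\subseteq\mathsf{BPP}$, which implies $\NP=\RP$ \cite{Ko82}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Given a connected cubic graph $\Gamma$ with $p$ vertices, where $p$ is large, let $r=1-1/p$. Then $C\le130+10\log(2p)$. Choose an absolute integer constant $K$ such that $L=p^K$ satisfies $\log L\ge(C+3)/\delta$, and let $d=L^{1617}p^4$.

We check that $d$ is admissible. We have $\eta=1/(7000p)$ and $\sigma=\Oh(p^2\log p)$. So the first inequality in (\ref{admissible}) asks that $d$ exceed a quantity of order $L^{1617}p^3\log p$, which is true for large $p$. The second inequality holds for large $p$ because $r^{-d}\ge\e^{d/p}$.

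The graph $G(\Gamma,L,d)$ can be built in polynomial time, and it has $n\le p^{1/\alpha}$ nodes for an absolute constant $\alpha>0$. Hence $1-r\le n^{-\alpha}$ and $\exp(n^\alpha)\le\e^p$. For large $p$ we also have $n\le\e^p$ and $3L^{800}\le\e^p$. So Inequality (\ref{recover}) holds, and we recover $\vc(\Gamma)$ up to $\delta p$ as before, now computing the logarithms to $\Oh(\log p)$ bits after the binary point.
\end{proof}

\begin{rem}
The upper bound of Section \ref{sec:upper} holds for every initial node, and the lower bound of Section \ref{sec:lower} holds for every node of $H_{v_0}$. Therefore Theorems \ref{thm:main} and \ref{thm:weak} also hold for $f_{G,r}(x)$, when the initial mutant $x$ is part of the input.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science} 237 (2000), 123--134.

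\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM} 45 (1998), 501--555.

\bibitem{BHMN25} D.~A.~Brewster, Y.~Huang, M.~Mitzenmacher and M.~A.~Nowak. The mixed Birth-death/death-Birth Moran process. arXiv:2511.18252, 2025.

\bibitem{BNT23} D.~A.~Brewster, M.~A.~Nowak and J.~Tkadlec. Fixation times on directed graphs. arXiv:2308.02762, 2023.

\bibitem{CIN17} K.~Chatterjee, R.~Ibsen-Jensen and M.~A.~Nowak. Faster Monte-Carlo algorithms for fixation probability of the Moran process on undirected graphs. In \emph{Proc.\ MFCS}, 2017.

\bibitem{CC06} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Complexity of approximating bounded variants of optimization problems. \emph{Theoretical Computer Science} 354 (2006), 320--338.

\bibitem{DGMRSS14} J.~D\'iaz, L.~A.~Goldberg, G.~B.~Mertzios, D.~Richerby, M.~Serna and P.~G.~Spirakis. Approximating fixation probabilities in the generalized Moran process. \emph{Algorithmica} 69 (2014), 78--91. arXiv:1111.3321.

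\bibitem{Gia16} G.~Giakkoupis. Amplifiers and suppressors of selection for the Moran process on undirected graphs. arXiv:1611.01585, 2016.

\bibitem{GLR20} L.~A.~Goldberg, J.~Lapinskas and D.~Richerby. Phase transitions of the Moran process and algorithmic consequences. \emph{Random Structures \& Algorithms} 56 (2020). arXiv:1804.02293.

\bibitem{GRS23} L.~A.~Goldberg, M.~Roth and T.~C.~Schwarz. Parameterised approximation of the fixation probability of the dominant mutation in the multi-type Moran process. arXiv:2303.08118, 2023.

\bibitem{Har78} T.~E.~Harris. Additive set-valued Markov processes and graphical methods. \emph{Annals of Probability} 6 (1978), 355--378.

\bibitem{ICN15} R.~Ibsen-Jensen, K.~Chatterjee and M.~A.~Nowak. Computational complexity of ecological and evolutionary spatial dynamics. \emph{Proceedings of the National Academy of Sciences} 112 (2015), 15636--15641.

\bibitem{Ko82} K.-I.~Ko. Some observations on the probabilistic algorithms and NP-hard problems. \emph{Information Processing Letters} 14 (1982), 39--43.

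\bibitem{LHN05} E.~Lieberman, C.~Hauert and M.~A.~Nowak. Evolutionary dynamics on graphs. \emph{Nature} 433 (2005), 312--316.

\bibitem{Mor58} P.~A.~P.~Moran. Random processes in genetics. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 54 (1958), 60--71.

\bibitem{PM20} A.~Pourmiri and B.~Mans. Tight analysis of asynchronous rumor spreading in dynamic networks. In \emph{Proc.\ PODC}, 2020. arXiv:2005.07859.

\bibitem{Sla81} M.~Slatkin. Fixation probabilities and fixation times in a subdivided population. \emph{Evolution} 35 (1981), 477--488.
\end{thebibliography}

\appendix
\section{Deferred proof from Section \ref{sec:constr}}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:block}]
Write $N=n_i=d_i+1$ and $m(a)=\min\{a,N-a\}$. Suppose that the block contains $a$ mutants, where $0<a<N$. The block is a complete graph minus a matching, so the number of its edges between mutants and residents is at least
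\[
a(N-a)-m(a)\ge m(a)(N/2-1)\ge m(a)\,d_i/4 .
\]
Let $\mu$ be this number of edges divided by $d_i$, so that $\mu\ge m(a)/4$. All nodes of the block have degree $d_i$ in $G$. Hence, in the internal process, $a$ increases with rate $r\mu$ and decreases with rate $\mu$.

Let $z(a)=\sum_{s=0}^{a-1}r^{-s}$. For $a\ge1$ we have
\begin{align}\label{zid}
r\,z(a+1)=z(a)+r\qquad\text{and}\qquad z(a-1)=r\,z(a)-r .
\end{align}
Adding the two identities shows that $z(a)$ has zero drift. Define
\[
u_0=0,\qquad u_a=r\,u_{a-1}+\frac4{m(a)}\quad(0<a<N),\qquad \psi(a)=\sum_{s=a}^{N-1}u_s .
\]
Then $u_a\le4/(1-r)$, $\psi(N)=0$, and
\[
0\le\psi(a)\le\frac4{1-r}\sum_{s=1}^{N-1}\frac1{m(s)}\le\frac{8(1+\log N)}{1-r}\le\sigma .
\]
We set $g_i(a)=z(a)\big(1+\psi(a)/\sigma\big)$. Thus $z\le g_i\le2z$ and $g_i(N)=z(N)$, which gives (i).

For (ii), the identities (\ref{zid}) give $g_i(a\pm1)\le2z(a+1)\le4z(a)/r\le4g_i(a)/r$. Also $\psi(N-1)/\sigma=u_{N-1}/\sigma\le(1-r)/2$, and therefore
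\[
g_i(N-1)\le r\,z(N)\Big(1+\frac{1-r}2\Big)\le\frac{1+r}2\,g_i(N).
\]

For (iii), since $z(a)$ has zero drift, the drift of $z(a)\psi(a)$ equals
\[
\mu\big(-r\,z(a+1)\,u_a+z(a-1)\,u_{a-1}\big)\le-\mu\,z(a)\,(u_a-r\,u_{a-1})=-\frac{4\mu\,z(a)}{m(a)}\le-z(a),
\]
where the first inequality uses (\ref{zid}). So the drift of $g_i(a)$ is at most $-z(a)/\sigma\le-g_i(a)/(2\sigma)$.

For the last statement, let $a_t$ be the number of mutants in the internal process, with $a_0=1$. Let $\tilde g$ agree with $g_i$ except that $\tilde g(N)=0$. By (iii), the drift of $\tilde g(a_t)$ is at most $-\tilde g(a_t)/(2\sigma)$ in every state. Hence $\Ex{\tilde g(a_t)}\le2\e^{-t/(2\sigma)}$. Since $z(a_t)$ is a bounded martingale,
\[
1=\Ex{z(a_t)}\le z(N)\Pr{a_t=N}+\Ex{\tilde g(a_t)} .
\]
For $t=4\sigma$ the last term is at most $2\e^{-2}<1/2$. As $z(N)\le r^{-N}/(1-r)$, we conclude that $\Pr{a_{4\sigma}=N}\ge(1-r)r^N/2$.
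\end{proof}

\end{document}
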